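\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\p{\partial}
\def\G{\Gamma}
\def\l{\lambda}
\def\bC{\mathbb C}
\def\bZ{\mathbb Z}
\def\bP{\mathbb P}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\FM{\mathbf M}
\def\wh{\widehat}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Pic{\mathop{\rm Pic}\nolimits}
\def\pf{\noindent{\it Proof. }}
\def\done{\hfill$\square$\medskip}

\begin{document}
\title{Abelian solutions of the $2D$ Toda lattice\\ and the Lax matrix of a divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Krichever and Shiota that abelian solutions of the linear problem for the $2D$ Toda lattice are algebro-geometric. The spectral curve is found at a single moment of time, as the locus where a finite matrix has a kernel.
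\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of Krichever and Shiota \cite[Theorem~1.1]{KS}. It concerns one of the two linear problems for the $2D$ Toda lattice,
\beq\label{lin}
\p_t\psi(z,t)=\psi(z+U,t)-u(z,t)\psi(z,t),\qquad
u=\p_t\ln\frac{\tau(z,t)}{\tau(z+U,t)}\,.
\eeq
Here $z\in\bC^d$, $0\ne U\in\bC^d$, and $t$ varies in a disc $\Delta$, possibly of infinite radius. Let $X=\bC^d/\Lambda$ be an abelian variety. An \emph{abelian} solution of (\ref{lin}) is a solution
$\psi_A=e^{\mu\cdot z+Et}\,\tau_A/\tau$, where $\tau$ and $\tau_A$ are holomorphic on $\bC^d\times\Delta$ and
\beq\label{mon}
\tau(z+\l,t)=e^{a_\l\cdot z+b_\l(t)}\tau(z,t),\quad
\tau_A(z+\l,t)=e^{a_\l\cdot z+c_\l(t)}\tau_A(z,t),\quad \l\in\Lambda .
\eeq
With $p=\mu\cdot U$ and a dot for $\p_t$, equation (\ref{lin}) for $\psi_A$ reads
\beq\label{bil}
E\,\tau_A(z)\tau(z+U)-e^p\tau_A(z+U)\tau(z)=\dot\tau(z+U)\tau_A(z)-\tau(z+U)\dot\tau_A(z).
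\eeq

For $d=1$ the zeros of $\tau$ move as Ruijsenaars--Schneider particles. The condition that the poles in (\ref{lin}) cancel is then a linear system, whose matrix is the Lax matrix and whose determinant defines the spectral curve. This is due to Krichever and Zabrodin \cite{KZ}, following \cite{K80}. When $\tau$ is the theta-function of a principal polarization, (\ref{bil}) describes a degenerate trisecant of the Kummer variety, and Krichever \cite{Ktri} proved that such a trisecant characterizes Jacobians. The following theorem allows any dimension and any polarization.

\begin{theo}[\cite{KS}]\label{main}
Let $\tau$ and $\tau_A\not\equiv0$ satisfy (\ref{mon}) and (\ref{bil}), and let the divisor $\cT^t\subset X$ of $\tau(\cdot,t)$ vary with $t$. Suppose that

(i) every $\l\in\bC^d$ for which relations of the form (\ref{mon}) hold lies in $\Lambda$;

(ii) the divisors $\cT^t$ are reduced and irreducible;

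(iii) $\bZ U$ is Zariski dense in $X$.

\noindent
Then there are an irreducible projective curve $\G$ of arithmetic genus $g$, smooth points $P_\pm\in\G$, an injective homomorphism $j_0\colon X\to J(\G)$ with $j_0(U)=\cO(P_+-P_-)$, and a torsion-free rank $1$ sheaf $\cF$ of degree $g-1$, such that
\beq\label{formula}
\tau(z+nU,t)=\rho(t)\,e^{l(t)\cdot(z+nU)}\,
\wh\tau_n\bigl(t,0\mid\G,P_\pm,j_0(z)\otimes\cF\bigr),
\eeq
where $\wh\tau_n$ is the $2D$ Toda tau-function of these data and $\rho$, $l$ are holomorphic.

Up to isomorphism there is exactly one such set of data to which every other one maps by a birational morphism $f\colon\G'\to\G$ with $f(P'_\pm)=P_\pm$, $j_0'=f^*j_0$ and $f_*\cF'=\cF$.
\end{theo}

This formulation makes explicit three conventions that are tacit in \cite{KS}. First, trivial solutions must be excluded. Any $t$-independent $\tau=\tau_A$ satisfies (\ref{bil}) with $E=e^p$, while (\ref{formula}) never holds for a divisor at rest (see the end of Section~4). Second, the hypotheses are invariant under the gauge transformation
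$(\tau,\tau_A)\mapsto(e^{l(t)\cdot z}\tau,\ e^{l(t)\cdot(z+U)}\tau_A)$
for any $l(t)$. The formula in \cite{KS} is (\ref{formula}) in the gauge $l=0$. Third, $\cF'$ and $f_*\cF'$ have the same tau-function, which dictates the meaning of uniqueness. If $\G$ is smooth, every $f$ is an isomorphism.

The proof in \cite{KS} follows the scheme of \cite{Ktri}, surveyed in \cite{KSsurv,Kicm}. It constructs a quasi-periodic wave function for all $t$, with normalized $t$-independent multipliers. From it come a pseudo-difference operator and a dual wave function, which serve to locate the poles of the residues of the powers of that operator. The linear relations among these residues are shown to be independent of $t$. They yield commuting difference operators, and the curve is supplied by the classification of commutative rings of such operators. The algebro-geometric approach of \cite{ACP} concerns principal polarizations, and rests on a recent theorem on base loci (see \cite{MP}).

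We work instead at one moment of time and keep one consequence of (\ref{lin}): its right-hand side has no pole where $\tau(z+U)=0$. On Bloch functions this is a finite linear system, depending on a point of a $\bP^1$-bundle over $\Pic^0(X)$. In Section~2 we show that it has a formal solution. In Section~3 we observe that the locus where it is solvable meets the section at infinity in one reduced point. That locus is the curve, and the cokernel of the transposed system gives the sheaf. No pseudo-difference operators, dual wave functions, normalization of multipliers or commuting operators occur, and isospectrality does not have to be proved. Section~4 checks formula (\ref{formula}), injectivity and uniqueness, which \cite{KS} leaves to the general theory. Beyond textbook facts we use only Mukai's inversion theorem and the defining properties of $\wh\tau$. The separate theorem of \cite{KS} on the discrete Hirota equation is not considered here.

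Several ideas are borrowed. Relation (\ref{rs}), the recursion for polar parts, and the use of (iii) to step off the divisor come from \cite{Ktri,KS}. Obtaining a curve from a formal arc in a closed subscheme is the idea of Welters \cite{W}; see also \cite{AD}. For $d=1$ our $\bP^1$-bundle is the ruled surface on which Penciak \cite{P}, following Ben-Zvi and Nevins \cite{BN}, places the spectral sheaves. The link between Baker--Akhiezer functions and the Fourier--Mukai transform is due to Nakayashiki \cite{N} and Rothstein \cite{R}.

\section{Construction of a formal Bloch solution}

Let $T$ be the shift $z\mapsto z+U$, and put $\tau_n=T^n\tau$, $u_n=T^nu$. Let $\cT\subset X\times\Delta$ be the divisor of $\tau$, and $\cT_n$ that of $\tau_n$. Every component of $\cT$ maps onto $\Delta$, so $\cT$ is reduced and irreducible as soon as one fibre $\cT^t$ is. We call a meromorphic function \emph{regular along} a divisor if no component of that divisor is polar. A \emph{Bloch function} with multiplier $\chi\in\Hom(\Lambda,\bC^*)$ satisfies $\phi(z+\l)=\chi(\l)\phi(z)$. A nonzero entire Bloch function is the exponential of an affine function. We begin with four remarks.

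(a) By (iii), each sequence $z+rU,\ z+2rU,\dots$ with $0\neq r\in\bZ$ is Zariski dense in $X$. In particular, for each $t$ the divisors $\cT^t-nU$ are pairwise distinct.

(b) A nonzero meromorphic solution of (\ref{lin}) has neither a zero nor a pole along a fibre $t={\rm const}$. Otherwise the left-hand side would have lower order there than the right-hand side.

(c) If translation by $x$ preserves $\cT$, then $\tau(z+x,t)/\tau(z,t)$ is an entire Bloch function with multiplier $e^{a_\l\cdot x}$. So it equals $e^{a\cdot z+b(t)}$, with $a$ determined by this multiplier. The same applies to $\tau_A$. Hence, by (i), no nonzero $x\in X$ preserves the divisors of both $\tau$ and $\tau_A$. It follows that $\cT^t$ is ample, for otherwise a subtorus of positive dimension would preserve all effective divisors with the same Chern class \cite[\S3.3]{BL}.

(d) Since $\cT^t$ varies, $\dot\tau$ does not vanish identically on $\cT$. Move the origin of time so that it does not vanish identically on $D:=\cT^0$, and put $D_n=D-nU$. Then the polar divisor of $u(\cdot,0)$ is exactly $D+D_1$.

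\begin{lem}\label{two}
The coefficients of the operator $(\p_t+u)(\p_t+u_{-1})$ are regular along $\cT$. Equivalently,
\beq\label{rs}
\tau_1\tau_{-1}\,\ddot\tau-\dot\tau\,\p_t(\tau_1\tau_{-1})\equiv0\pmod\tau .
\eeq
\end{lem}
\pf The operator is $\p_t^2+\p_t\ln(\tau_{-1}/\tau_1)\,\p_t+w$, where $w=\dot u_{-1}+uu_{-1}$. Up to terms regular along $\cT$, the function $-w$ is the left-hand side of (\ref{rs}) divided by $\tau_{-1}\tau\tau_1$. This gives the equivalence.

The operator maps $T^{-1}\psi_A$ to $T\psi_A$, and both are regular along $\cT$. So $w$ is regular too, unless $T^{-1}\psi_A$ vanishes on $\cT$. In that case $\psi_A=(\p_t+u_{-1})T^{-1}\psi_A$ would be, for each $t$, an entire Bloch function with zeros. This would force $\psi_A\equiv0$. \done

In the next two statements and throughout Section~3, $u$ and $\tau$ are taken at $t=0$. We study the following problem for a Bloch function $\phi$ and a parameter $k$:
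\beq\label{stat}
\tau\phi\ \text{ is holomorphic},\qquad kT\phi-u\phi\ \text{ is regular along }D_1 .
\eeq
For a series $\phi=\sum_{s\ge0}\xi_sk^{-s}$ with $\xi_0=1$, it says that for all $s\geq 1$
\beq\label{rec}
\tau\xi_s\ \text{ is holomorphic},\qquad \xi_s-T^{-1}(u\,\xi_{s-1})\ \text{ is regular along }D.
\eeq

\begin{lem}\label{local}
Let $\xi_0=1,\xi_1,\dots,\xi_{s-1}$ be meromorphic functions on $\bC^d$ satisfying (\ref{rec}). Then the conditions (\ref{rec}) on $\xi_s$ can be satisfied in a neighborhood of any point.
\end{lem}
\pf Fix $z_0$. By (a) there is $a<0$ with $\tau_a(z_0,0)\ne0$. Given a holomorphic germ $f_a(z,t)$ at $(z_0,0)$, define
$$f_{n+1}=(\p_t+u_n(z,t))f_n,\qquad n\ge a.$$
We claim that all $\tau_nf_n$ are holomorphic. If this holds up to $n$, then $\tau_{n+1}f_{n+1}$ can have a pole only along $\cT_n$. For $n=a$ this divisor misses $(z_0,0)$. For $n>a$ the function $f_{n+1}=(\p_t+u_n)(\p_t+u_{n-1})f_{n-1}$ is regular along $\cT_n$ by Lemma~\ref{two}. This proves the claim.

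Since $f_n-u_{n-1}f_{n-1}=\dot f_{n-1}$, the germs $y_n=f_n|_{t=0}$ have the properties
\beq\label{chain}
\tau_ny_n\ \text{ is holomorphic},\qquad y_n-u_{n-1}y_{n-1}\ \text{ is regular along }D_n .
\eeq
These determine $y_n$ from $y_{n-1}$ up to a holomorphic summand. Any such summand $c(z)$ can be produced, without changing $y_a,\dots,y_{n-1}$, by adding $c(z)\,t^{n-a}/(n-a)!$ to $f_a$.

Put $\xi_n=0$ for $n<0$. Then the sequence $T^n\xi_n$, $a\le n<s$, also satisfies (\ref{chain}). Starting from $f_a=0$, we can therefore arrange successively that $y_n=T^n\xi_n$ for all these $n$. Now $T^{-s}y_s$ is the required function near $z_0+sU$. \done

\begin{lem}\label{formal}
Problem (\ref{stat}) has a formal Bloch solution $\phi=1+\sum_{s\geq 1}\xi_sk^{-s}$, with a multiplier $\chi\colon\Lambda\to1+k^{-1}\bC[[k^{-1}]]$.
\end{lem}
\pf Suppose $\phi$ and $\chi$ are known modulo $k^{-s}$, and work modulo $k^{-s-1}$. Lift $\chi$ to a homomorphism in any way. As $H^1(X,\cO(D))=0$, there is $\xi$, with $\tau\xi$ holomorphic, such that $\phi'=\phi+\xi k^{-s}$ has multiplier $\chi$.

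Let $\eta$ be a local solution given by Lemma~\ref{local}. The Bloch function $k^{-1}T^{-1}(u\phi')-\phi'$ has the same polar part along $D$ as $(\eta-\xi)k^{-s}$. Since $\chi\equiv1$ modulo $k^{-1}$, the functions $\eta-\xi$ define a section of $\cO(D)/\cO$ on $X$. The map $H^1(X,\bC)\to H^1(X,\cO)$ is onto. Hence this section is the polar part of a meromorphic function $h$ on $\bC^d$ for which all $h(z+\l)-h(z)$ are constant. Then $(1+hk^{-s})\phi'$ is a Bloch function and satisfies (\ref{rec}) up to order $s$. \done

\section{The spectral curve}

Problem (\ref{stat}) is invariant under
$(\chi,k,\phi)\mapsto(e^{l}\chi,\ e^{-l(U)}k,\ e^{l}\phi)$, where $l$ is a linear form on $\bC^d$. The quotient of $\Hom(\Lambda,\bC^*)$ by this action is $\wh X=\Pic^0(X)$, and Bloch functions are meromorphic sections of the Poincar\'e bundle $\cP$ on $X\times\wh X$. Write $\cP_z$ for its restriction to $\{z\}\times\wh X$, and also for the pull-backs of this restriction.

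The classes of pairs $(\chi,k)$, $k\in\bP^1$, form a projective $\bP^1$-bundle $\pi\colon Y\to\wh X$ with sections $Y_+=\{k=\infty\}$ and $Y_-=\{k=0\}$. A local choice of representatives $\chi$ makes $k$ a function and trivializes all $\cP_z$, $z\in\bC^d$. Globally, multiplication by $k$ is an isomorphism
\beq\label{PU}
\cP_U\simeq\cO_Y(Y_+-Y_-).
\eeq
Assumption (iii) will be used in the following form:
\begin{itemize}
\item[$(*)$] If a smooth connected projective curve $C$ maps nonconstantly to $\wh X$, then $\cP_U$ has infinite order in $J(C)$.
\end{itemize}
Indeed, otherwise the homomorphism $X\to J(C)$, $z\mapsto\cP_z$, would vanish by (a). Then $\cP|_{X\times C}$ would be pulled back from $X$, and the map would be constant.

Let $H_\chi(Z)$ be the space of Bloch functions with multiplier $\chi$ and poles bounded by $Z$. Since $D$ is ample, the spaces $H_\chi(D)$ and $H_\chi(2D+D_1)/H_\chi(2D)$ form vector bundles $\cH$ and $\cH'$ on $Y$. The solutions of (\ref{stat}) make up the kernel of the \emph{Lax matrix}
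$$L\colon\cH\to\cH'(Y_+),\qquad L\phi=kT\phi-u\phi .$$
Define the coherent sheaf
$$\cS={\rm coker}\bigl(L^\vee\colon\cH'^{\,\vee}(-Y_+)\to\cH^\vee\bigr).$$
Evaluation of $\phi$ at $z$ gives a section $\Phi(z)$ of $\cS\otimes\cP_z$, meromorphic in $z$. By construction $\Phi$ is the universal solution of (\ref{stat}): the solutions with values in a coherent sheaf $\cN$ on $Y$ are the images of $\Phi$ under homomorphisms $\cS\to\cN$.

\begin{lem}\label{curve}
The support of $\cS$ is the union of an irreducible curve $\G$ and a finite set, and $\pi$ is finite on it. It meets $Y_\pm$ in a single point $P_\pm\in\G$. At this point $\G$ is smooth, $k^{\mp1}$ is a local parameter, and $\cS$ is an invertible $\cO_\G$-module.
\end{lem}
\pf On $Y_+$, problem (\ref{stat}) says that $\phi$ is entire. The solutions form a line at the point $P_+$ over $0\in\wh X$, and are zero elsewhere. So $\cS|_{Y_+}\simeq\cO_Z$ for a subscheme $Z\subset Y_+\simeq\wh X$ supported at $P_+$. The section $\Phi$ trivializes $\cP$ on $X\times Z$. By the universal property of $\wh X$, the scheme $Z$ is a reduced point.

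On $Y_-$ the problem says, by (d), that $\phi\,\tau/\tau_1$ is entire. The same argument shows that $\cS|_{Y_-}$ is the structure sheaf of the reduced point $P_-$ over $\cO(D_1-D)$. Here $\pi(P_-)\ne0$, because $D$ is ample and $U$ has infinite order.

By Nakayama's lemma the stalk of $\cS$ at $P_\pm$ is isomorphic to a quotient ring of $\cO_{Y,P_\pm}$ whose maximal ideal is generated by $k^{\mp1}$. Such a ring is Artinian or a discrete valuation ring. Lemma~\ref{formal} gives a nonzero homomorphism $\cS_{P_+}\to\bC[[k^{-1}]]$, which excludes the first case at $P_+$. So the component $\G$ of the support through $P_+$ is a curve, and $\G\cdot Y_+=1$. By (\ref{PU}) also $\G\cdot Y_-=1$. Hence $P_-\in\G$, the first case is excluded at $P_-$, and $\pi$ is nonconstant on $\G$.

Any other irreducible curve in the support misses $Y_\pm$. So it is not a fibre of $\pi$, and $\cP_U$ is trivial on it by (\ref{PU}). This contradicts $(*)$. \done

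Fix representatives $\chi$ near $\pi(P_\pm)$ and generators of $\cS$ near $P_\pm$ so that $\Phi=1$ at $P_+$ and $\Phi=\tau_1/\tau$ at $P_-$. Then $\psi_n(z):=k^n\Phi(z+nU)$ is a section of $\cS(nP_+-nP_-)\otimes\cP_z$, and
\beq\label{lead}
\psi_n=k^n\bigl(1+O(k^{-1})\bigr)\ \text{ at }P_+,\qquad
\psi_n=k^n\bigl(\tau_{n+1}/\tau_n+O(k)\bigr)\ \text{ at }P_- .
\eeq
By (\ref{stat}), $\tau_n\psi_n$ is holomorphic in $z$, and $\psi_{n+1}-u_n\psi_n$ is regular along $D_{n+1}$.

We now show that the $\psi_n$ span all sections. Mukai's theorem \cite[Theorem~2.2]{M} states that
$\FM(N)=Rp_{X*}(\cP\otimes p_{\wh X}^*N)$ is an equivalence from the bounded derived category of coherent sheaves on $\wh X$ to that on $X$. It follows from the definition that $\FM(N\otimes\cP_U)=T^*\FM(N)$, and that $\FM$ takes the skyscraper $\bC_\alpha$ at $\alpha\in\wh X$ to the line bundle $\alpha$. The next lemma is a form of the well-known description of homogeneous bundles; the argument is essentially Mukai's \cite[\S3]{M}.

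\begin{lem}\label{hom}
A nonzero coherent sheaf $A$ on $X$ with $T^*A\simeq A$ contains a line bundle $\alpha\in\wh X$.
\end{lem}
\pf Write $A=\FM(N)$. Each cohomology sheaf $N^i$ of $N$ satisfies $N^i\otimes\cP_U\simeq N^i$. Suppose its support contains a curve. Pulling back to the normalization, dividing by torsion and taking determinants, we contradict $(*)$. So all $N^i$ have finite length. On such sheaves $\FM$ is exact, with values in vector bundles. Hence $N$ is a single sheaf of finite length. It contains some $\bC_\alpha$, and so $A$ contains $\alpha$. \done

\begin{lem}\label{van}
Let $\cF=\cS(-P_+)$. For $z$ in a dense Zariski open subset of $X$,
\beq\label{h0}
H^0(\cF\otimes\cP_z)=H^1(\cF\otimes\cP_z)=0 .
\eeq
The sheaf $\cF$ is a torsion-free rank $1$ sheaf of degree $g-1$ on $\G$.
\end{lem}
\pf Let $m$ be large. Then $H^1(\cS(mP_+)\otimes\cP_z)=0$ for all $z$, and the spaces $H^0(\cS(mP_+)\otimes\cP_z)$ form the vector bundle $E_m=\FM(\pi_*\cS(mP_+))$. It has meromorphic sections $\psi_0,\dots,\psi_m$. Let $A_m\subset E_m^\vee$ be their annihilator. We claim that $A_m=0$.

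The bundle $E_{m+1}$ has two subbundles of corank one. The first is $E_m$. The second consists of the sections vanishing at $P_-$; multiplication by $k$ identifies $T^*E_m$ with it and takes $T\psi_n$ to $\psi_{n+1}$. Restriction of functionals gives maps
\beq\label{res}
A_m\longleftarrow A_{m+1}\longrightarrow T^*A_m .
\eeq
By (\ref{lead}), at the general point of any prime divisor each subbundle has a complement spanned by a regular combination of $\psi_0,\dots,\psi_{m+1}$:
\begin{itemize}
\item for the first, take $\psi_{m+1}-u_m\psi_m$ along $D_{m+1}$, and $\psi_{m+1}$ elsewhere;
\item for the second, take $\psi_1-u\psi_0$ along $D_1$, using (d), and $\tau\psi_0$ elsewhere.
\end{itemize}
A local section of $A_m$ or $T^*A_m$ extends uniquely to a meromorphic functional on $E_{m+1}$ that kills $\psi_0,\dots,\psi_{m+1}$. The extension vanishes on these complements, so it has no polar divisor. Thus both maps (\ref{res}) are isomorphisms, and $A_m\simeq T^*A_m$.

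Suppose $A_m\ne0$. By Lemma~\ref{hom} there is a nonzero map from $E_m$ to some $\alpha\in\wh X$ that kills $\psi_0,\dots,\psi_m$. By Mukai's theorem it equals $\FM(q)$ for a nonzero $q\colon\pi_*\cS(mP_+)\to\bC_\alpha$. Since $m$ is large, $\pi_*\cS(mP_+)$ is a quotient of $\pi_*\cH^\vee(mY_+)$. The fibre of the latter at $\alpha=[\chi]$ is $\bigoplus_{n=0}^mk^nH_\chi(D)^\vee$. So $q$ is given by functions $q_0,\dots,q_m\in H_\chi(D)$, not all zero. But $\psi_n(z)$ is $k^n$ times evaluation at $z+nU$, so $\FM(q)$ takes $\psi_n$ to $T^nq_n$. This contradiction proves the claim.

Thus $\psi_0,\dots,\psi_m$ span the general fibre of $E_m$. By (\ref{lead}) they map to a basis of the $(m+1)$-dimensional space $(\cS(mP_+)/\cF)\otimes\cP_z$. The cohomology sequence now gives (\ref{h0}). In particular $\cF$ has no nonzero subsheaf with finite support. By Lemma~\ref{curve} it is therefore a torsion-free rank $1$ sheaf on the reduced curve $\G$. Its Euler characteristic is $0$, so its degree is $g-1$. \done

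\section{The tau-function}

Let us recall the classical properties of the tau-function of algebro-geometric data; see \cite{K81,UT}, and \cite{SW} for the construction by determinants, which includes singular curves. Take local parameters $k^{\mp1}$ at $P_\pm$, a torsion-free rank $1$ sheaf $\cG$ of degree $g-1$, and trivializations of $\cG(P_+)$ near $P_\pm$. Let $\cE_t$ be the line bundle whose sections are functions that are holomorphic away from $P_+$, and become holomorphic at $P_+$ after multiplication by $e^{-kt}$.

The functions $\wh\tau_n=\wh\tau_n(t,0\mid\G,P_\pm,\cG)$ are defined up to a common constant factor. They are holomorphic in $t\in\bC$ and in parameters of the data, and a change of trivializations multiplies them by nowhere vanishing functions. The function $\wh\tau_n$ vanishes exactly when $\cG(nP_+-nP_-)\otimes\cE_t$ has a nonzero section. Otherwise $\cG((n+1)P_+-nP_-)\otimes\cE_t$ has a unique section $\Psi_n$ with leading term $k^ne^{kt}$ at $P_+$, the Baker--Akhiezer function. The product $\wh\tau_n\Psi_n$ is holomorphic in all parameters, and
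\beq\label{BA}
\Psi_n=k^ne^{kt}\bigl(1-k^{-1}\p_t\ln\wh\tau_n+\cdots\bigr)\ \text{ at }P_+,\qquad
\Psi_n=k^n\bigl(\wh\tau_{n+1}/\wh\tau_n+\cdots\bigr)\ \text{ at }P_- .
\eeq
Uniqueness of $\Psi_0$ gives
\beq\label{BAeq}
\p_t\Psi_0=\Psi_1-\wh u\,\Psi_0,\qquad \wh u=\p_t\ln(\wh\tau_0/\wh\tau_1).
\eeq

Put $j_0(z)=\cP_z|_\G$. By (\ref{PU}), $j_0(U)=\cO(P_+-P_-)$. We apply the above to $\cG=\cF\otimes\cP_z$, $z\in\bC^d$, with the trivializations fixed in Section~3.

\begin{lem}
Formula (\ref{formula}) holds for these data.
\end{lem}
\pf By (\ref{h0}), $\Psi_n=\psi_n$ at $t=0$. Comparing (\ref{lead}) and (\ref{BA}) at $P_-$, we see that $\wh\tau_n(z,0)/\tau(z+nU,0)$ does not depend on $n$. By (a), for each $z$ there is an $n$ for which neither the numerator nor the denominator vanishes. So the ratio is holomorphic and nowhere zero, and we normalize it to be $1$.

Put $\theta=\wh\tau_0$. By uniqueness, $\Psi_n=k^nT^n\Psi_0$ and $\Psi_0(z+\l)=\chi(\l)\Psi_0(z)$. Insert these relations in the expansion at $P_+$ and integrate from $t=0$. We find that $\wh\tau_n=T^n\theta$, and that $\theta$ has monodromy of the form (\ref{mon}) with the same $a_\l$. Evaluate $\Psi_0$ at a general point of $\G$, represented by a pair $(\chi,1)$. By (\ref{BAeq}) this gives a nonzero abelian solution of (\ref{lin}) with $\theta$ in place of $\tau$. The divisor of $\theta$ has fibre $D$ at $t=0$, so Lemma~\ref{two} applies for small $t$. Hence $\theta$ satisfies (\ref{rs}).

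We now use (\ref{rs}) as a second order equation of motion. We claim that for each $s\ge1$ there is a polynomial $h(z,t)$, affine in $z$, with $\theta\equiv e^h\tau$ modulo $t^s$. For $s=1$ take $h=0$. Given $h$, write
$$\theta=e^h\tau+t^s\delta(z)+O(t^{s+1}).$$
It suffices to show that $\delta$ vanishes on $D$. For then $\delta/\tau(\cdot,0)$, the coefficient of $t^s$ in $\ln(\theta/e^h\tau)$, is entire with constant additive periods. So it is affine and can be absorbed in $h$.

Let $s=1$. At $t=0$ both $\psi_1-u\psi_0$ and $\psi_1-\wh u\psi_0=\p_t\Psi_0$ are regular along $D_1$. Hence so is $\wh u-u=\delta/\tau-T(\delta/\tau)$, and $\delta$ vanishes on $D$.

Let $s\ge2$. Being a gauge transform of $\tau$, the function $e^h\tau$ satisfies (\ref{rs}). Subtract this relation from the one for $\theta$. The result is that $s(s-1)t^{s-2}\tau_1\tau_{-1}\delta$ is a multiple of $\tau$ modulo $t^{s-1}$. So again $\delta$ vanishes on $D$, and the claim follows.

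The second $z$-derivatives of $\ln(\tau/\theta)$ thus vanish to infinite order at $t=0$, and so on all of $\bC^d\times\Delta$. Therefore $\tau=\rho(t)e^{l(t)\cdot z}\theta$, with $l$ holomorphic and $\rho$ meromorphic. At a zero or pole of $\rho$, the function $\Psi_0$ would have a pole along the fibre, by (\ref{BA}). This is impossible by (b), applied to the potential $\wh u=u+\dot l\cdot U$. Finally, the shift of time made in (d) is undone by twisting $\cF$ by a suitable $\cE_t$. \done

\begin{lem}
The homomorphism $j_0$ is injective, and the data have the uniqueness property of Theorem~\ref{main}.
\end{lem}
\pf Suppose $\cP_x|_\G$ has a nowhere vanishing section $e$, normalized by $e(P_+)=1$. Then $x$ preserves the zero set $\cT$ of $\wh\tau_0$, so $u$ is $x$-periodic by (c). Also $\Phi(z+x)=e\,\Phi(z)$ by (\ref{h0}). The function $\psi_A(\cdot,0)$ solves (\ref{stat}) with $k=1$. So it is the image of $\Phi$ under a map $\cS\to\bC_y$ for some $y\in\G$. Hence the solution $\psi_A(z+x,t)-e(y)\psi_A(z,t)$ of (\ref{lin}) vanishes at $t=0$, and by (b) it vanishes identically. Thus $x$ also preserves the divisor of $\tau_A$, and $x\in\Lambda$ by (c).

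Let $(\G',P'_\pm,j'_0,\cF')$ be other data as in the theorem. The family $j_0'$ is the pull-back of $\cP$ under a morphism $\G'\to\wh X$ that sends $P'_+$ to $0$. An isomorphism $j_0'(U)\simeq\cO(P'_+-P'_-)$ lifts this morphism to $f\colon\G'\to Y$ with $f^*Y_\pm=P'_\pm$. Scale the isomorphism so that $f^*k^{-1}$ agrees to first order with the local parameter at $P'_+$, and use the trivializations coming from $\cP$. Then $\Psi_1'=kT\Psi_0'$.

By (\ref{formula}), $\tau\Psi'_0$ and $\wh u'-u$ are holomorphic. So (\ref{BAeq}) shows that $\Psi'_0|_{t=0}$ solves (\ref{stat}), and we get a nonzero map $\cS\to f_*(\cF'(P'_+))$. Hence $f(\G')=\G$, and $f$ is birational because $f^*Y_+$ has degree one. The two sheaves are torsion-free of rank $1$ and have Euler characteristic $1$, so the map is an isomorphism. Thus $f_*\cF'=\cF$. Finally, if there are birational morphisms in both directions, the two curves have the same arithmetic genus, and the morphisms are isomorphisms. \done

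This completes the proof of Theorem~\ref{main}.

\medskip\noindent
{\bf Remark.} The assumption that $\cT^t$ varies is necessary for (\ref{formula}). If that formula held for a divisor at rest, $\wh u$ would have no poles. By (\ref{BAeq}), $\Psi_1$ would then be regular along $\cT_1$. But its leading coefficient at $P_-$ is $\wh\tau_2/\wh\tau_1$, which has a pole there.

\end{document}
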